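# Record dynamics with reversible jumps: a Bessel clock and the exact thermoremanent magnetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Record dynamics describes the thermoremanent magnetization (TRM) of a spin-glass by subordinating it to irreversible, log-Poisson distributed quakes. We drop both the irreversibility and the Poisson assumption and solve the aging limit of a domain obeying detailed balance, the Barrat–Mézard model with Metropolis rates. At every temperature $T$ below the characteristic temperature $T_0$ of the landscape, the jumps are Poisson distributed on the clock of a Bessel process of dimension $2(T_0/T-1)$. This clock reduces to $\ln(t/t_w)$ as $T\to0$. We obtain the autocorrelation and the TRM in closed form, together with a fluctuation-dissipation relation in which $T$ does not appear. The number of jumps has an explicit non-Poissonian tail, which for $T<T_0/2$ turns Gaussian magnetization steps into fluctuations with exponential wings.

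## Introduction

In a TRM experiment, a spin-glass is quenched at $t=0$ in a weak field, which is removed at age $t_w$. Sibani, Rodriguez and Kenning [1] found that the subsequent magnetization changes have an asymmetric exponential tail. They also fitted the average decay by a logarithm plus two powers of $t/t_w$.

Their theory lets the magnetization take one step of a Markov chain at each irreversible quake. The number $n$ of quakes in $(t_w,t)$ is assumed to be Poisson distributed with average $\alpha\ln(t/t_w)$. A mode with eigenvalue $z$ then decays as

$$\langle z^n\rangle=(t/t_w)^{-\alpha(1-z)}. \tag{1}$$

Log-Poisson statistics has since been tested in many systems [2,3], and other logarithmic clocks have been proposed [4]. Equation (1) leaves out reversible moves, and it does not explain the exponential tail.

Both questions can be addressed in the Barrat–Mézard model [5], whose jumps at $T=0$ are records of a random sequence [6]. For $T>0$, Bertin [7] obtained the asymptotics of the persistence and found a change of regime at $T_0/2$. Above this temperature, Cammarota and Marinari [8] observed trap-like aging numerically.

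The work closest to ours is by Sollich [9], who followed Junier and Bertin [10] in giving the model a partially decorrelating magnetization. He obtained complete scaling functions at $T=0$ and in the limit $z\to1$. For general $T$ and $z$ he found the exponents from a scaling ansatz and solved the integral equations numerically.

Here we solve the general case for Metropolis rates, without a scaling ansatz. To our knowledge, the law of the jump process and the resulting correlation and TRM formulas for general $T$ and $z$ are new. The derivation borrows two ideas: the explicit diagonalization of Metropolis chains with independent proposals [11], and the beta-gamma intertwining of saw-tooth and Bessel processes [12].

We first define the model and state the results. The proofs are in the Theory Section, which is followed by a short summary.

As to notation, $t$ is the time since the quench, as in Ref. [1]. We write $x=t_w/t$ and take decay exponents to be positive.

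## Model and method of analysis

The state of a domain is a pair $(E,\sigma)$. Here $E$ is an energy, and $\sigma$ belongs to a finite set and has magnetization $m(\sigma)$.

New states are proposed at unit rate. The energy $E'$ is drawn afresh from a density of states $\rho$. Independently, $\sigma'$ is drawn from a transition matrix $\Pi(\sigma,\sigma')$ that is reversible with respect to a distribution $\pi$. In a field $h$, the proposal is accepted with probability

$$\min\{1,\;e^{-[E'-E-h(m'-m)]/T}\}, \tag{2}$$

so detailed balance holds. An accepted proposal is a *jump*, and $n(s,t)$ is the number of jumps in $(s,t]$. The quench starts from the infinite-temperature distribution $\rho(E)\pi(\sigma)$.

We take $m$ to be a single mode: $\Pi m=zm$, with $0\le z<1$ and $\langle m^2\rangle_\pi=1$. For a sum of such modes, the correlation and the response are sums of the single-mode results, weighted by the variances of the modes.

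At $h=0$ the jump times do not depend on $\sigma$, so the autocorrelation is $C(t,t_w)=\langle z^{n(t_w,t)}\rangle$. The TRM per unit field is $M(t,t_w)=\partial_h\langle m(t)\rangle|_{h=0}$, with the field applied during $(0,t_w)$.

All times are measured in units of a scale $L$, and the aging limit is $L\to\infty$. The density $\rho$ may depend on $L$. It is continuous and positive on its support $(-\infty,E_{\max})$, where $E_{\max}\le\infty$, and has distribution function $F$. We assume that

$$F/\rho\ \text{ is nondecreasing in }E,\qquad F/\rho\to T_0\ \text{ at }F=u/L\ \text{ for each fixed }u>0. \tag{3}$$

This holds for the usual exponential density $\rho\propto e^{E/T_0}$, $E<0$. We show below that it also holds for the Gaussian density of the random energy model. Throughout, $0<T<T_0$ and

$$\theta=T/T_0,\qquad b=T_0/T-1. \tag{4}$$

The method is to find a family of energy distributions whose mixtures are preserved both by waiting and by jumping. We then identify a diffusion for which another family obeys the same rules.

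## Results

**(i) The clock.** Let $B_t$ be a Brownian motion and let

$$dQ_t=b\,dt+\sqrt{2Q_t}\,dB_t,\qquad Q_0=0, \tag{5}$$

so that $2Q$ is a squared Bessel process of dimension $2b$. Define

$$\Lambda(s,t)=b\int_s^t\frac{dr}{Q_r}. \tag{6}$$

*At $h=0$, for any $0<t_0<\dots<t_l$, the counts $n(t_{i-1},t_i)$ converge jointly in distribution on $\{0,1,\dots,\infty\}^l$ as $L\to\infty$. Given $Q$, the limits are independent Poisson variables with averages $\Lambda(t_{i-1},t_i)$. An infinite average means an infinite count.*

As $T\to0$, $Q_t/b\to t$ and $\Lambda(t_w,t)\to\ln(t/t_w)$. A set of $\alpha$ independent domains then has the statistics postulated in Ref. [1].

For $T<T_0/2$ we have $\langle1/Q_t\rangle=1/[(b-1)t]$. The limiting count therefore still has a logarithmic average, $\frac{1-\theta}{1-2\theta}\ln(t/t_w)$.

For $T>T_0/2$ the dimension is below two. Then $Q$ returns to the origin, and each return produces a diverging burst of jumps. The change of regime at $T_0/2$ is thus the recurrence threshold of a Bessel process.

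**(ii) The autocorrelation.** Let $\lambda\in(0,1]$ be the positive root of

$$\lambda(\lambda+b-1)=k,\qquad k=b(1-z). \tag{7}$$

*As $L\to\infty$, $C(t,t_w)$ converges to*

$$c(x)=\frac{\Gamma(b+\lambda)^2}{\Gamma(b)\Gamma(b+2\lambda)}\;x^\lambda\,{}_2F_1(\lambda,\lambda;b+2\lambda;x). \tag{8}$$

This replaces Eq. (1), to which it reduces, with $\alpha=1$, as $T\to0$.

For $T>T_0/2$, letting $z\to1$ gives the probability that $(t_w,t)$ contains no diverging burst. It is the regularized incomplete beta function $I_x(1-b,b)$. This is the arcsine law of index $2-T_0/T$ that Ref. [8] observed for the persistence of basins.

**(iii) The TRM.** *As $L\to\infty$, $M(t,t_w)$ converges for every $t\ge t_w>0$, and the limit obeys*

$$\boxed{\,T_0M=(1+z)\,c(x)-x(1-x)\,c'(x)-z\int_0^xv\,c'(v)\,dv\,} \tag{9}$$

*with the value at $x=1$ defined by continuity. Its decay rate $r_{TRM}=\partial_tM$ satisfies*

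$$-T_0\,t\,r_{TRM}=[\,b+z+(1-z)x\,]\,x\,c'(x)-k\,c(x). \tag{10}$$

Equation (9) is a fluctuation-dissipation relation of the kind anticipated in Ref. [1]. Both $M$ and $c$ depend on $T$, but the relation between them does not.

Write Eq. (8) as $c=\sum_{j\ge0}c_jx^{\lambda+j}$ and set $c_{-1}=0$. Equation (10) then gives

$$T_0M=\sum_{j\ge0}\frac{[(b+z)(\lambda+j)-k]\,c_j+(1-z)(\lambda+j-1)\,c_{j-1}}{\lambda+j}\left(\frac t{t_w}\right)^{-\lambda-j}. \tag{11}$$

All coefficients are nonnegative, because $(b+z)\lambda-k=\lambda(1+z-\lambda)\ge0$. The power-law expansion of Ref. [1] therefore survives reversibility, and every amplitude is now determined. Three limits are of interest.

- As $T\to0$, only two terms remain: $T_0M=2z\,x^{1-z}+\frac{2(1-z)^2}{2-z}\,x^{2-z}$. This agrees with Eq. (63) of Ref. [9].

- For $T<T_0/2$ and $z\to1$ at fixed $x$, we have $c=x^\lambda[1+O(\lambda^2)]$. Hence $M=\text{const}+a\ln(t/t_w)+O(\lambda^2)$, with
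$$a=-\frac{2(1-z)}{T_0}\,\frac{1-\theta}{1-2\theta}. \tag{12}$$
This is the logarithmic term of Ref. [1], and its coefficient is nearly independent of temperature when $T\ll T_0$. For $T>T_0/2$ no mode is that slow, since $\lambda>1-b$.

- At $x=1$, Eq. (9) gives the field-cooled susceptibility $T_0^{-1}[1+z\int_0^1c(v)\,dv]$. For $z=0$ this equals $1/T_0$ at all $T<T_0$. This proves, for Metropolis rates, a conjecture that Ref. [9] supported numerically for Glauber rates and left open.

**(iv) The intermittent tail.** Put $\nu=1/(2\theta)$ and $z_c=1/[4\theta(1-\theta)]$. *For fixed $0<x<1$, the limiting probability $P_n$ of exactly $n$ jumps in $(t_w,t]$ satisfies, as $n\to\infty$,*

$$P_n\sim\frac{\nu\,\Gamma(\nu)^4\;x^{1-\nu}(1-x)^b}{2\sqrt\pi\,\Gamma(b)\Gamma(2\nu)}\;{}_2F_1(\nu,\nu;2\nu;1-x)\;\frac{z_c^{-n}}{n^{3/2}}. \tag{13}$$

The cutoff does not depend on the observation window, and it disappears at $T=T_0/2$.

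Now let $T<T_0/2$, and suppose that each jump adds to an observable an independent Gaussian step of average $-\epsilon$ and variance $\varsigma^2$. *The density $\mathcal P$ of the total change $\delta M$ then obeys*

$$\lim_{\delta M\to\pm\infty}\frac{\ln\mathcal P(\delta M)}{|\delta M|}=-\frac{\sqrt{\epsilon^2+2\varsigma^2\ln z_c}\pm\epsilon}{\varsigma^2}. \tag{14}$$

The wings are exponential, and the heavier one lies on the side of the drift. With a Poisson count, the same steps have an entire moment generating function, so their tails decay faster than any exponential.

**(v) A spin Hamiltonian.** Consider the random energy model [13] of $N$ Ising spins, with independent centered Gaussian energies of variance $N$ and $m=N^{-1/2}\sum_i\sigma_i$. In the spirit of Ref. [10], let a proposal flip each spin independently with probability $\eta\in(0,\frac12]$. Take $L=e^{\zeta N}$ with $0<3\zeta<-\ln(1-\eta)$.

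*As $N\to\infty$, results (i)–(iv) hold for the disorder-averaged dynamics, with $z=1-2\eta$ and $T_0=1/\sqrt{2\zeta}$.*

This $T_0$ exceeds the glass temperature $1/\sqrt{2\ln2}$, so the whole spin-glass phase is covered.

## Theory

**Rates.** We label energies by $y=LF(E)/(1-\theta)$, which ranges over $(0,Y)$ with $Y=L/(1-\theta)$. Let $w(y)\propto e^{-E/T}$, normalized by $w(1)=1$, and let $W(y)=\int_y^Yw$. At $h=0$, the rate density and the escape rate are

$$K(y,y')=(1-\theta)\min\Big\{1,\frac{w(y')}{w(y)}\Big\},\qquad\gamma(y)=\int K\,dy'=(1-\theta)\Big[y+\frac{W(y)}{w(y)}\Big]. \tag{15}$$

Since $w$ decreases, $\gamma$ increases, and $\gamma\le L$.

By Eq. (3), the slope $-d\ln w/d\ln y=F/(\rho T)$ is nondecreasing and tends to $1+b$ at each $y$. Hence $w\to y^{-1-b}$ locally uniformly. For fixed $y$ and large $L$ we also have $w(y')/w(y)\le(y/y')^{1+b/2}$ for all $y'>y$. Dominated convergence gives $W\to y^{-b}/b$, $\gamma\to y$, and convergence of $K(y,\cdot)$ in $L^1$.

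In the limit, a jump multiplies $y$ by a factor with density $(1-\theta)\min\{1,r^{-1-b}\}$. This is the law of $U/V$, where $U$ is uniform on $(0,1)$ and $V$ is independent of $U$, with density $bv^{b-1}$ on $(0,1)$. Upward jumps occur at rate $\theta y$ and lead to $y/V$. Below, $\langle\cdot\rangle_V$ denotes the average over $V$.

**Energy distribution.** Let $p_t$ be the density of $y$ at finite $L$, and set $G_t=\int_y^Yp_t$ and $J_t=\int_0^yp_t/w$. The master equation gives

$$\partial_tp=-\gamma p+(1-\theta)(G+wJ),\qquad\partial_tG=(1-\theta)(WJ-yG).$$

In the combination $\ell_t=G_t-Wp_t/w$ the terms in $J$ cancel, leaving $\ell_t=\ell_0e^{-\gamma t}$. Since $d(G/W)=\ell\,d(1/W)$, the solution is

$$\frac{G_t(y)}{W(y)}=\frac{G_0(0)}{W(0)}+\int_0^y\ell_0\,e^{-\gamma t}\,d\Big(\frac1W\Big),\qquad\frac{p_t}w=\frac{G_t-\ell_t}W. \tag{16}$$

This is a continuous-time form of the solution in Ref. [11].

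For the quench, $p_0=1/Y$ and $\ell_0=1-\gamma/L$. Thus $\ell_t$ decreases with $y$. Equation (16) gives $d(p_t/w)=-d\ell_t/W\ge0$, and detailed balance then implies

$$p_t(y)K(y,y')\le p_t(y')K(y',y)\qquad\text{for }y<y'. \tag{17}$$

We can let $L\to\infty$ in Eq. (16) whenever $\ell_0$ converges pointwise and is uniformly bounded on bounded intervals. Indeed, the first term and the part of the integral over $(0,\delta)$ are $O(1/W(\delta))$, and $1/W(\delta)\to b\delta^b$ can be made arbitrarily small.

For the quench $\ell_0\to1$, so $G_t\to\langle e^{-tVy}\rangle_V$. With the notation $e_S(y)=Se^{-Sy}$, we find

$$p_t\to\langle e_{tV}\rangle_V. \tag{18}$$

The convergence is pointwise, and hence also in $L^1$ by Scheffé's lemma.

**Three evolution rules.** In the limit, the densities $e_S$ transform as follows:

$$\begin{aligned}\text{no jump for a time }\tau:\quad&e_S\mapsto\tfrac S{S+\tau}\,e_{S+\tau},\\\text{one jump, per unit time}:\quad&e_S\mapsto\tfrac1S\,\langle e_{SV}\rangle_V,\\\text{free evolution for a time }\tau:\quad&e_S\mapsto\tfrac S{S+\tau}\,e_{S+\tau}+\tfrac\tau{S+\tau}\,\langle e_{(S+\tau)V}\rangle_V.\end{aligned} \tag{19}$$

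The first rule is multiplication by $e^{-y\tau}$.

For the second, $y\,e_S(y)$ is $1/S$ times a gamma density of shape 2 and scale $1/S$. Multiplying such a variable by $U$ gives the density $e_S$, and dividing the result by $V$ gives $\langle e_{SV}\rangle_V$.

For the third, start Eq. (16) from $e_S$ restricted to $(0,Y)$. Then

$$\ell_\tau\to\Big(1-\frac{Sy}b\Big)e^{-(S+\tau)y}=\Big[\frac S{S+\tau}\Big(1-\frac{(S+\tau)y}b\Big)+\frac\tau{S+\tau}\Big]e^{-(S+\tau)y}.$$

Apart from their weights, the two terms are the limiting functions $\ell$ of $e_{S+\tau}$ and of $\langle e_{(S+\tau)V}\rangle_V$. The rule follows by linearity, again with convergence in $L^1$.

Now prescribe finite jump numbers in some of the intervals $(t_{i-1},t_i]$, and leave the other intervals free. The kernel for a prescribed number of jumps converges in total variation from each starting point, because the escape rates and the jump distributions converge. All the interval kernels are $L^1$ contractions, so the limits can be composed.

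The limiting probability of such an event is therefore obtained by applying the rules (19) to Eq. (18), integrating over the jump times and taking the total mass. These probabilities determine convergence in distribution on $\{0,1,\dots,\infty\}^l$, since the indicators of the events span a dense set of continuous functions.

**The Bessel clock.** We use two standard facts [14]. Let $\mathbb E^b_q$ denote the average over the diffusion (5) started at $q$. First,

$$\mathbb E^b_q\,e^{-uQ_\tau}=(1+u\tau)^{-b}\exp\Big(-\frac{qu}{1+u\tau}\Big). \tag{20}$$

In particular, when $q=0$, $Q_\tau$ is gamma distributed with shape $b$ and scale $\tau$.

Second, for $q>0$ and for positive $k$ and $\lambda$ related by Eq. (7), the absolute continuity relation between Bessel processes reads

$$\mathbb E^b_q\big[e^{-k\int_0^\tau dr/Q_r}\,\phi(Q_\tau)\big]=\mathbb E^{b+2\lambda}_q\big[(q/Q_\tau)^\lambda\,\phi(Q_\tau)\big]. \tag{21}$$

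For $b<1$, paths that reach zero have $\int dr/Q_r=\infty$ and do not contribute to the left side.

Place points on the time axis at the random rate $b/Q_t$. Let $g_S(q)$ be the gamma density of shape $b+1$ and scale $S$. By the beta-gamma identity, $\langle g_{SV}\rangle_V$ is the gamma density of shape $b$ and scale $S$. The law of $Q_t$ is thus $\langle g_{tV}\rangle_V$, which matches Eq. (18). We now check that $g_S$ obeys the three rules (19).

For an interval without points, apply Eq. (21) with $k=b$ and $\lambda=1$. The function $q\,g_S(q)$ is $(b+1)S$ times the density at time $S$ of the diffusion with parameter $b+2$ started at zero. Evolving for a time $\tau$ replaces that density by the one at time $S+\tau$. Dividing by $q$ then gives $\frac S{S+\tau}g_{S+\tau}$.

A point multiplies the density by $b/q$, and $(b/q)\,g_S=S^{-1}\langle g_{SV}\rangle_V$.

For free evolution from $g_S$, Eq. (20) gives the Laplace transform

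$$\frac{1+u\tau}{[1+u(S+\tau)]^{b+1}}=\frac S{S+\tau}\,[1+u(S+\tau)]^{-b-1}+\frac\tau{S+\tau}\,[1+u(S+\tau)]^{-b},$$

which is the third rule.

Both $e_S$ and $g_S$ have unit mass. The two processes therefore assign the same probability to every event considered above, which proves (i).

**Autocorrelation.** The function $n\mapsto z^n$ is continuous on $\{0,1,\dots,\infty\}$. By (i) and scale invariance, $C$ therefore converges to $c(x)=\langle\exp(-k\int_x^1dr/Q_r)\rangle$.

Apply Eq. (21) on $(x,1)$ and insert $Q_1^{-\lambda}=\Gamma(\lambda)^{-1}\int_0^\infty u^{\lambda-1}e^{-uQ_1}du$. Then use Eq. (20) and average over the gamma variable $Q_x$. The result is

$$c(x)=\frac{\Gamma(b+\lambda)\,x^\lambda}{\Gamma(b)\Gamma(\lambda)}\int_0^\infty\frac{u^{\lambda-1}\,du}{(1+u)^{b+\lambda}\,[1+u(1-x)]^\lambda}.$$

The substitution $u=v/(1-v)$ turns the integral into $\int_0^1v^{\lambda-1}(1-v)^{b+\lambda-1}(1-xv)^{-\lambda}dv$. This is Euler's integral for ${}_2F_1$, which proves (ii).

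With $D=x\,d/dx$, the hypergeometric equation for $c$ becomes

$$(1-x)D^2c+(b-1)Dc=kc. \tag{22}$$

**Response at finite $L$.** Let $f_\tau(y)$ be the zero-field average of $z^n$ over a time $\tau$, starting from $y$. Starting from $(y,\sigma)$, the average magnetization after this time is $m(\sigma)f_\tau(y)$. If $\mathcal L_h$ is the generator of the dynamics, Duhamel's formula gives

$$\langle m(t)\rangle=\int_0^{t_w}\big\langle(\mathcal L_h-\mathcal L_0)(mf_{t-s})\big\rangle_s\,ds,$$

where the average is over the state at time $s$ in the field.

The rates are bounded and Lipschitz in $h$, so we may divide by $h$ and let $h\to0$ under the integral. The derivative of the rate is $K(m'-m)/T$ for upward jumps and zero for downward jumps. At $h=0$, $\sigma$ has law $\pi$ and is independent of $y$. Reversibility of $\Pi$ gives $\langle(m'-m)m'\rangle=-\langle(m'-m)m\rangle=1-z$, and cross terms between orthogonal modes vanish.

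Writing $f=f_{t-s}$, we recover the response formula of Ref. [9]:

$$TM=\int\mathcal A,\qquad\mathcal A=(1-z)\,p_s(y)K(y,y')\,[f(y')+f(y)]. \tag{23}$$

Here and in the next equation, the integral runs over $0<s<t_w$ and $y<y'$.

The delicate step is the limit $L\to\infty$, since the jump rate diverges for $T\ge T_0/2$. We control it by comparison with the correlation. Differentiate $C(t,s)=\int p_sf_{t-s}\,dy$ with respect to $s$, using the master equation and $\partial_\tau f=-\gamma f+z\int Kf\,dy'$. This gives

$$C(t,t_w)-C(t,0)=\int\mathcal B,\qquad\mathcal B=(1-z)\big[p_s(y)K(y,y')f(y')+p_s(y')K(y',y)f(y)\big]. \tag{24}$$

By Eq. (17), $0\le\mathcal A\le\mathcal B$. The functions $f$ converge pointwise, because the probability of each finite $n$ converges and $z<1$. Hence $\mathcal A$ and $\mathcal B$ have pointwise limits $\mathcal A_\infty$ and $\mathcal B_\infty$.

By (ii), $\limsup\int\mathcal B\le c(t_w/t)$, and we verify below that $\int\mathcal B_\infty=c(t_w/t)$. Fatou's lemma, applied to $\mathcal A$ and to $\mathcal B-\mathcal A$, then gives $\int\mathcal A\to\int\mathcal A_\infty$.

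**Response in the limit.** Fix $\tau=t-s$ and define, for the limiting process,

$$\Phi(S)=\int e_Sf_\tau\,dy,\qquad\psi(S)=\langle\Phi(SV)\rangle_V=c\Big(\frac S{S+\tau}\Big).$$

The last equality follows from Eq. (18). Differentiating $S^b\psi(S)=b\int_0^Sv^{b-1}\Phi(v)\,dv$ gives $\Phi=\psi+S\psi'/b$.

On functions of $x=S/(S+\tau)$ we have $S\partial_S=(1-x)D$. Equation (22) thus becomes $\partial_S(S^{b-1}Dc)=kS^{b-2}\psi$, so that

$$\int_0^sS^{b-2}\psi\,dS=s^{b-1}Dc/k, \tag{25}$$

with $c$ now evaluated at $x=s/t$. Here and below, the boundary terms at $S=0$ vanish because $b-1+\lambda=k/\lambda>0$.

By Eq. (18), the second rule in (19) and Eq. (25),

$$\iint\mathcal B_\infty\,dy\,dy'=(1-z)\Big\langle\frac{\psi(sV)}{sV}\Big\rangle_V=\frac{Dc}s=\partial_s\,c(s/t).$$

Since $c(0)=0$, this integrates to $c(t_w/t)$, as required.

Next let $R=T^{-1}\iint\mathcal A_\infty\,dy\,dy'$, so that $M\to\int_0^{t_w}R\,ds$. Upward jumps have rate $\theta y$ and lead to $y/V$, whence

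$$T_0R=(1-z)\int y\,p_s(y)\,\big[f(y)+\langle f(y/V)\rangle_V\big]\,dy.$$

Use $y\,e_S=e_S/S-\partial_Se_S$ and put $X=\Phi+\psi=2\psi+S\psi'/b$. Integration by parts yields

$$T_0R=ks^{-b}\int_0^sS^{b-1}\Big(\frac XS-X'\Big)dS=ks^{-b}\Big[b\int_0^sS^{b-2}X\,dS-s^{b-1}X(s)\Big].$$

A second integration by parts and Eq. (25) give $b\int_0^sS^{b-2}X\,dS=s^{b-1}[(b+1)Dc/k+c]$. Also, $X(s)=2c+(1-x)Dc/b$. Therefore

$$sT_0R=[b+z+(1-z)x]\,Dc-kc=[1+z+(1-z)x]\,Dc-(1-x)D^2c, \tag{26}$$

where the second form uses Eq. (22).

The last expression is $D$ applied to the right side of Eq. (9), which vanishes at $x=0$. Integrating with respect to $ds/s$ proves Eq. (9). The first form in Eq. (26) proves Eq. (10), since $t\,\partial_tM=-DM$. At the endpoint $x=1$, the term $(1-x)c'$ tends to zero because the $c_j$ are positive and summable. This proves (iii).

**Tails.** As a function of $z$, $c=\sum_{n<\infty}P_nz^n$. Put

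$$\kappa=b-1+2\lambda=2\nu\sqrt{1-z/z_c}.$$

For fixed $x<1$, Eq. (8) is analytic in $\kappa$ for $\operatorname{Re}\kappa>-1$. Hence $c$ is analytic in the $z$ plane cut along $[z_c,\infty)$, and near $z_c$ it is a power series in $\sqrt{1-z/z_c}$.

For such a function, a term $A\sqrt{1-z/z_c}$ with $A\neq0$ determines the coefficient asymptotics $-A\,n^{-3/2}z_c^{-n}/(2\sqrt\pi)$ [15]. With $\dot c=\partial_\kappa c|_{\kappa=0}$, this means

$$P_n\sim-\frac{\nu\,\dot c}{\sqrt\pi}\;n^{-3/2}z_c^{-n}. \tag{27}$$

To find $\dot c$, note that $k=[\kappa^2-(b-1)^2]/4$ is even in $\kappa$, and that $c(1)=1$ by Gauss's summation formula. For small $\kappa$, the difference $c|_\kappa-c|_{-\kappa}$ therefore solves Eq. (22) and vanishes at $x=1$. The exponents at that point are $0$ and $b$, so the difference is a multiple of

$$x^\lambda(1-x)^b\,{}_2F_1(b+\lambda,b+\lambda;1+b;1-x).$$

Dividing by $2\kappa$ and letting $\kappa\to0$ shows that $\dot c$ is a multiple of $x^{1-\nu}(1-x)^b\,{}_2F_1(\nu,\nu;2\nu;1-x)$. The constant follows from the behavior as $x\to0$:

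$$\dot c\sim\frac{\Gamma(\nu)^2}{2\Gamma(b)}\,x^{1-\nu}\ln x,\qquad{}_2F_1(\nu,\nu;2\nu;1-x)\sim-\frac{\Gamma(2\nu)}{\Gamma(\nu)^2}\ln x.$$

Substitution in Eq. (27) gives Eq. (13).

For Gaussian steps, the $n$-th term of $\mathcal P(\delta M)$ then lies, for large $n$, between constant multiples of

$$n^{-2}\exp\Big[-n\ln z_c-\frac{(\delta M+n\epsilon)^2}{2n\varsigma^2}\Big].$$

The upper bound holds for all $n\ge1$. The maximum of the exponent over real $n>0$ is

$$-\Big[\epsilon\,\delta M+|\delta M|\sqrt{\epsilon^2+2\varsigma^2\ln z_c}\,\Big]\Big/\varsigma^2,$$

and it is attained at $n\propto|\delta M|$. The term nearest to this $n$ bounds $\mathcal P$ from below. Since $\sum n^{-2}$ converges, the same exponential bounds $\mathcal P$ from above. This proves (iv).

**Random energy model.** For the Gaussian density, $F/\rho$ is increasing. At $F=u/L$ we have $E/N\to-\sqrt{2\zeta}$ and $F/\rho\sim N/|E|$. Hence Eq. (3) holds with $T_0=1/\sqrt{2\zeta}$. The proposal matrix is symmetric and gives $z=1-2\eta$. The set of values of $\sigma$ grows with $L$, but the formulas above depend on it only through $z$.

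Reveal each quenched energy when its configuration is first proposed. The dynamics then coincides with that of our model until a proposal repeats the initial configuration or an earlier proposal. A given configuration is proposed with probability at most $(1-\eta)^N$. Among $\mathcal N$ proposals, a repetition thus has probability at most $\mathcal N^2(1-\eta)^N$. Since $\mathcal N$ is Poisson distributed with average $Lt$, results (i), (ii) and (iv) carry over.

For the response, differentiate the acceptance probabilities one at a time. Given the proposal times, this expresses $M$ as a sum of at most $2\mathcal N$ averages, each with one acceptance or rejection imposed. Each averaged quantity is bounded by $2N/T$, and the same coupling applies to it. The responses of the two models therefore differ by $O(NL^3(1-\eta)^N)$, which tends to zero. This proves (v).

## Summary and conclusions

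For a thermally activated domain with a locally exponential density of states, the logarithmic clock of record dynamics is the zero-temperature limit of the Bessel clock (6). This clock gives the TRM and its relation to the autocorrelation throughout the aging phase. It also produces exponential tails without assuming an exponential distribution of quake sizes.

The average TRM remains a positive sum of power laws even when the jumps are far from Poisson distributed. A good fit of that form therefore does not by itself establish log-Poisson statistics. The tail (13) offers a sharper test.

The results concern the aging limit of the stated model. We have not treated Glauber rates, single-spin-flip dynamics or finite cooling rates, and Eq. (14) assumes independent Gaussian steps. We have not refitted the CuMn data of Ref. [1]. Since $\lambda\le1$, the steepest power in those fits would have to come from the higher terms of Eq. (11), and whether it does remains to be tested.

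## References

1. P. Sibani, G. F. Rodriguez and G. G. Kenning, Phys. Rev. B **74**, 224407 (2006); cond-mat/0601702.
2. P. Sibani, S. Boettcher and H. J. Jensen, *Record dynamics of evolving metastable systems: theory and applications*, arXiv:2008.12684.
3. S. Boettcher, D. M. Robe and P. Sibani, *Aging is a log-Poisson process, not a renewal process*, arXiv:1803.06580.
4. C. Li, Z. Li, Y. Li, H. Liu and X. C. Xie, *Logarithmic aging diffusion from a multiplicative event clock*, arXiv:2607.25374, and references therein.
5. A. Barrat and M. Mézard, J. Phys. I France **5**, 941 (1995).
6. E. Bertin, J. Phys. A **43**, 345002 (2010).
7. E. M. Bertin, J. Phys. A **36**, 10683 (2003).
8. C. Cammarota and E. Marinari, *Spontaneous energy-barrier formation in an entropy-driven glassy dynamics*, arXiv:1410.2116.
9. P. Sollich, *Trap models with slowly decorrelating observables*, J. Phys. A **39**, 2573 (2006); cond-mat/0601007.
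10. I. Junier and E. Bertin, Phys. Rev. E **70**, 066126 (2004).
11. J. S. Liu, Stat. Comput. **6**, 113 (1996); R. L. Smith and L. Tierney, *Exact transition probabilities for the independence Metropolis sampler*, technical report (1996).
12. P. Carmona, F. Petit and M. Yor, Rev. Mat. Iberoamericana **14**, 311 (1998).
13. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999), Chap. XI; A. Göing-Jaeschke and M. Yor, Bernoulli **9**, 313 (2003).
14. B. Derrida, Phys. Rev. Lett. **45**, 79 (1980).
15. P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).

*Note on numbering: in the text, [13] refers to Derrida (entry 14), and [14] refers to the Bessel-process sources (entry 13).*
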